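\documentclass[10pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\End}{End}
\newcommand{\J}{\mathcal{J}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}

\begin{document}

\title[Quasibases and a Galois correspondence]{Explicit quasibases and the Galois correspondence for depth three towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kadison's Galois correspondence between the left depth three intermediate division rings of a depth two extension $A \supseteq C$ and the Galois left coideal subrings of the bialgebroid $\End {}_CA_C$. From a coideal subring we write down depth three quasibases for its ring of invariants. This one formula shows both that the tower is depth three and that the coideal subring is recovered from its invariants. The proof is self-contained and uses no density theorem, Morita theory or smash products. It also needs fewer hypotheses: $A$ need not be augmented, $C$ need not be a division ring, left depth two suffices, and flatness over the centralizer replaces faithful flatness.
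\end{abstract}
\maketitle

\section{Introduction}

A depth two (D2) extension $A \supseteq C$ has, in place of a Galois group, the bialgebroid $S = \End {}_CA_C$ over the centralizer $V = A^C$. An intermediate ring $B$ determines the subring $\End {}_CA_B$ of $S$, and a subring $\J$ of $S$ determines invariants $A^{\J} \subseteq A$. The main theorem of Kadison's paper \cite[Theorem 6.3]{K1} assumes that $C$ is a division ring, that $A$ is augmented (it has a homomorphism into a division ring), and that $A_V$ is faithfully flat. It concludes that these two assignments are inverse bijections between the left depth three (D3) intermediate division rings and the Galois left coideal subrings of $S$.

The harder half of the theorem starts from $\J$ and must show that $B = A^{\J}$ is left D3 and that $\J = \End {}_CA_B$. In \cite{K1} the image of the smash product $A \rtimes \J$ is first identified with $\End A_B$. This takes a Jacobson-Bourbaki theorem for augmented rings \cite[6.1]{K1}, whose proof uses the density theorem, Morita's lemma on generators and a rank estimate over the augmentation \cite[6.2]{K1}. Then $\J$ is recovered by applying faithful flatness to a cokernel. Finally, depth three follows from a characterization by endomorphism rings, which rests on reflexivity \cite[2.8]{K1}.

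We instead construct the D3 quasibases directly. A minimal finite set $\{e_i\} \subseteq A$ that separates the operators in $A\J$ comes with operators $r_i \in A\J$ dual to it. If $\beta_j$, $\phi_j$ are dual bases of the projective module ${}_V\J$, and $\Phi_j$ is the $A$-linear extension of $\phi_j$ to $A\J$, then
$$ t_j = \sum_i e_i \otimes_B \Phi_j(r_i) \qquad \mbox{and} \qquad \beta_j $$
are quasibases. So $B$ is left D3. The operators in any quasibases span $\End {}_CA_B$ over $V$, and ours were chosen in $\J$, so $\J = \End {}_CA_B$ as well. No ranks are compared and no cokernel is formed, which is why the augmentation and the faithfulness are not needed.

In section~2 we recall the definitions and note what follows at once from the quasibase equation. In section~3 we prove the correspondence, Theorem~\ref{th-main}. In section~4 we apply it to finite dimensional algebras, which need not be augmented.

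\subsection{Historical remarks}
The Jacobson-Bourbaki correspondence for division rings goes back to Jacobson \cite{J1} and Cartan \cite{Ca}. Sweedler \cite{Sw} gave a predual version for corings, which Cuadra and G\'omez-Torrecillas \cite{CG} extended to simple artinian rings. Quasibases and the bialgebroid $S$ are due to Kadison and Szlach\'anyi \cite{KS}. Depth three towers and the correspondence itself are due to Kadison \cite{K1}. The expanded version \cite{K2} follows the same route, and we know of no other proof.

Two borrowings should be pointed out. First, section~2 and the easier half of Theorem~\ref{th-main} condense computations in \cite{KS} and \cite[sections 2, 4, 5]{K1}. The ring $A\J$, the use of Schur's lemma and the isomorphism $A\J \cong A \otimes_V \J$ also occur in Kadison's proof. Second, Step~2 below adapts Hochschild's proof of the classical Jacobson-Bourbaki theorem (see \cite{H} and \cite[Ch.~I, \S 2]{J2}), in which operators dual to a finite set of elements are seen to take invariant values. There the operators come from linear algebra over $A$, which is a division ring. Here they come from a minimality argument, of the kind familiar from Artin's lemma and from proofs of the density theorem, applied to a finite set that the D2 condition supplies. The new part is the construction in Step~3 and its use for both conclusions.

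\section{Definitions and first properties of quasibases}

Rings have an identity $1 \neq 0$, shared by their subrings. Fix a ring extension $A \supseteq C$. For a $C$-bimodule $M$, let $M^C$ be the set of elements that commute with $C$. Put $V = A^C$ and $S = \End {}_CA_C$, and for an intermediate ring $B$ put $\J_B = \End {}_CA_B$. We write $\lambda_a$ and $\rho_a$ for left and right multiplication by $a \in A$. For an operator $f$ on $A$ we abbreviate $\lambda_a \circ f$ to $af$. For $\J \subseteq S$, the set of finite sums $\sum a_k \alpha_k$ with $a_k \in A$, $\alpha_k \in \J$ is denoted by $A\J$.

\begin{definition}
An intermediate ring $B$ is left D3 if $A \otimes_B A$ is isomorphic as a $C$-$A$-bimodule to a direct summand of $A^N$ for some positive integer $N$. The extension $A \supseteq C$ is left D2 if this holds for $B = C$.
\end{definition}

A D2 extension is one that is left D2 and also satisfies the mirror condition, which we will not use.

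The $C$-$A$-bimodule maps $A \to A \otimes_B A$ are the maps $y \mapsto ty$ with $t \in (A \otimes_B A)^C$. Those in the other direction are the maps $x \otimes y \mapsto \beta(x)y$ with $\beta \in \J_B$. Hence $B$ is left D3 if and only if there are finitely many $t_j \in (A \otimes_B A)^C$ and $\beta_j \in \J_B$, called \textit{quasibases}, such that
\begin{equation}
\label{eq: qb}
x \otimes_B 1 = \sum_j t_j \beta_j(x) \qquad (x \in A).
\end{equation}
For $f \in \End A_B$ define $\bra f, x \otimes_B y \ket = f(x)y$. Applying $\bra f, - \ket$ to eq.~(\ref{eq: qb}) gives
\begin{equation}
\label{eq: expand}
f = \sum_j \bra f, t_j \ket \beta_j \qquad (f \in \End A_B).
\end{equation}
If $\alpha \in \J_B$, then $\bra \alpha, - \ket$ is a $C$-$A$-bimodule map. Therefore $\bra \alpha, t_j \ket \in V$, and $\alpha_j(x) := \bra \alpha, x t_j \ket$ defines an element $\alpha_j \in S$. Eq.~(\ref{eq: expand}) for $f = \alpha \circ \lambda_x$ reads
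\begin{equation}
\label{eq: measure}
\alpha(xy) = \sum_j \alpha_j(x) \beta_j(y) \qquad (x, y \in A).
\end{equation}

Now let $A \supseteq C$ be left D2, and make $S$ a $V$-bimodule by $v \cdot \alpha \cdot v' = v\alpha(-)v'$. The coproduct $\Delta: S \to S \otimes_V S$ of \cite{KS} is $\Delta(\alpha) = \sum_j \alpha_j \otimes_V \beta_j$, formed with quasibases for $B = C$. We need none of the bialgebroid axioms.

\begin{lemma}
\label{lemma-d2}
Suppose $A \supseteq C$ is left D2.
\begin{enumerate}
\item[(a)] There is a finite subset of $A$ on which no nonzero $f \in \End A_C$ vanishes identically.
\item[(b)] The map $A \otimes_V S \to \End A_C$, $a \otimes \alpha \mapsto a\alpha$, is injective.
\item[(c)] For $\alpha, \sigma_k, \tau_k \in S$, we have $\Delta(\alpha) = \sum_k \sigma_k \otimes_V \tau_k$ if and only if $\alpha(xy) = \sum_k \sigma_k(x)\tau_k(y)$ for all $x, y \in A$.
\end{enumerate}
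\end{lemma}
\begin{proof}
We use eqs.~(\ref{eq: expand}) and~(\ref{eq: measure}) with $B = C$. For (a), write each $t_j$ as a sum of simple tensors and take the left factors. For (b), a left inverse is $f \mapsto \sum_j \bra f, t_j \ket \otimes_V \beta_j$. In (c), ``only if'' follows from eq.~(\ref{eq: measure}) on applying $\sigma \otimes_V \tau \mapsto \sigma(x)\tau(y)$. Conversely, the product formula gives $\alpha_j = \sum_k \sigma_k \cdot \bra \tau_k, t_j \ket$, so that $\Delta(\alpha) = \sum_{j,k} \sigma_k \otimes_V \bra \tau_k, t_j \ket \beta_j = \sum_k \sigma_k \otimes_V \tau_k$.
\end{proof}

\begin{definition}
A left coideal subring of $S$ is a subring and left $V$-submodule $\J$ such that $\Delta(\J)$ lies in the image of $S \otimes_V \J$. As in \cite{K1}, it is called Galois if
\begin{enumerate}
\item ${}_V\J$ is finitely generated and projective, and
\item the only $\J$-stable left ideals of $A$ are $0$ and $A$.
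\end{enumerate}
Its invariants are $A^{\J} = \{ x \in A \mid \alpha(x) = \alpha(1)x \mbox{ for all } \alpha \in \J \}$.
\end{definition}

\section{A Galois correspondence without augmentation}

The hypotheses of \cite[Theorem 6.3]{K1} imply those of the next theorem, and the conclusion is the same.

\begin{theorem}
\label{th-main}
Suppose $A \supseteq C$ is left D2 and $A_V$ is flat. Then $B \mapsto \End {}_CA_B$ and $\J \mapsto A^{\J}$ are mutually inverse, order-reversing bijections between the left D3 intermediate division rings of $A \supseteq C$ and the Galois left coideal subrings of $S$.
\end{theorem}

\begin{proof}
Both assignments plainly reverse inclusions.

Let $B$ be a left D3 intermediate division ring. The subring and left $V$-submodule $\J_B$ is a left coideal by eq.~(\ref{eq: measure}) and Lemma~\ref{lemma-d2}(c). Eq.~(\ref{eq: expand}) exhibits finite dual bases $\beta_j$, $\bra -, t_j \ket$ for ${}_V\J_B$, and shows that $\End A_B = A\J_B$. Hence a $\J_B$-stable left ideal is stable under all endomorphisms of the vector space $A_B$, so it is $0$ or $A$. Thus $\J_B$ is Galois. Likewise, each $x \in A^{\J_B}$ satisfies $f(x) = f(1)x$ for all $f \in \End A_B$. This forces $x \in B$, since otherwise some $f$ has $f(1) = 0$ and $f(x) = 1$. The reverse inclusion is clear, so $A^{\J_B} = B$.

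Conversely, let $\J$ be a Galois left coideal subring. Put $B = A^{\J}$, which contains $C$, and $\R = A\J \subseteq \End A_C$.

\smallskip
\textit{Step 1: $B$ is a division ring.}
For $\alpha \in \J$ and $x \in A$, Lemma~\ref{lemma-d2}(c) gives $\alpha \circ \lambda_x = \sum_k \sigma_k(x)\tau_k$ with $\tau_k \in \J$. So $\R$ is a ring containing $\lambda(A)$, and condition (2) says that ${}_{\R}A$ is simple. An element $b$ lies in $B$ if and only if $f(b) = f(1)b$ for all $f \in \R$. Replacing $f$ by $f \circ \lambda_x$, we see that this holds if and only if $\rho_b$ commutes with $\R$. Thus $B$ is a subring and $\J \subseteq \J_B$. If $0 \neq b \in B$, then $\rho_b$ is bijective by Schur's lemma. So $b$ is a unit of $A$, and $b^{-1} \in B$ because $\rho_b^{-1}$ commutes with $\R$.

\smallskip
\textit{Step 2: a minimal separating set.}
By Lemma~\ref{lemma-d2}(a) there is a finite set $\{e_1, \ldots, e_n\} \subseteq A$ on which no nonzero element of $\R$ vanishes identically. Choose one with $n$ minimal. For each $i$, the left ideal
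$$ L_i = \{ f \in \R \mid f(e_k) = 0 \mbox{ for all } k \neq i \} $$
is then nonzero. So $\{ f(e_i) \mid f \in L_i \}$ is a nonzero $\R$-submodule of $A$, and it contains $1$. This gives $r_i \in \R$ with $r_i(e_k) = \delta_{ik}$. Now
\begin{equation}
\label{eq: interp}
f = \sum_i f(e_i)\, r_i \qquad (f \in \R),
\end{equation}
since both sides lie in $\R$ and agree on every $e_k$. For $f = \alpha \circ r_k$ with $\alpha \in \J$, this says $\alpha \circ r_k = \alpha(1) r_k$, so $r_k$ takes its values in $B$. Together with the case $f = \mathrm{id}_A$, we obtain
\begin{equation}
\label{eq: basis}
x \otimes_B y = \sum_k e_k r_k(x) \otimes_B y = \sum_k e_k \otimes_B r_k(x)y \qquad (x, y \in A).
\end{equation}

\smallskip
\textit{Step 3: the quasibases.}
By condition (1), there are finitely many $\beta_j \in \J$ and left $V$-linear maps $\phi_j: \J \to V$ with $\alpha = \sum_j \phi_j(\alpha)\beta_j$ for all $\alpha \in \J$. Flatness of $A_V$ and Lemma~\ref{lemma-d2}(b) show that the surjection $A \otimes_V \J \to \R$ is injective. So $\Phi_j(a\alpha) = a\phi_j(\alpha)$ defines left $A$-linear maps $\Phi_j: \R \to A$. They satisfy
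\begin{equation}
\label{eq: Phi}
f = \sum_j \Phi_j(f)\beta_j, \qquad \Phi_j(f \circ \lambda_c) = \Phi_j(f)c \qquad (f \in \R, \ c \in C),
\end{equation}
the second because $(a\alpha) \circ \lambda_c = (ac)\alpha$ and $c$ commutes with $\phi_j(\alpha)$. Define
$$ t_j = \sum_i e_i \otimes_B \Phi_j(r_i). $$
For $c \in C$, eqs.~(\ref{eq: basis}), (\ref{eq: interp}) and~(\ref{eq: Phi}) give in turn
$$ c t_j = \sum_{i,k} e_k \otimes_B r_k(ce_i)\Phi_j(r_i) = \sum_k e_k \otimes_B \Phi_j(r_k \circ \lambda_c) = t_j c. $$
For $x \in A$, eqs.~(\ref{eq: Phi}) and~(\ref{eq: basis}) give
$$ \sum_j t_j \beta_j(x) = \sum_i e_i \otimes_B r_i(x) = x \otimes_B 1. $$
So $t_j$, $\beta_j$ are quasibases, and $B$ is left D3. By eq.~(\ref{eq: expand}), every $\alpha \in \J_B$ is a combination of the $\beta_j \in \J$ with coefficients $\bra \alpha, t_j \ket \in V$. Hence $\J_B = \J$.
\end{proof}

\section{Application to finite dimensional algebras}

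When $C$ is a central subfield of finite codimension, the hypotheses of Theorem~\ref{th-main} hold automatically.

\begin{cor}
Let $A$ be a finite dimensional algebra over a field $K$. Then $B \mapsto \End A_B$ is an order-reversing bijection from the division subalgebras of $A$ onto the Galois left coideal subrings of $\End A_K$.
\end{cor}
\begin{proof}
Take $C = K$. Then $V = A$, so $A_V$ is flat, and $\J_B = \End A_B$. For each division subalgebra $B$, the right $A$-module $A \otimes_B A$ is free of finite rank, and $K$ acts centrally on it. So $B$ is left D3, and the case $B = K$ shows that $A \supseteq K$ is left D2. Now apply Theorem~\ref{th-main}.
\end{proof}

For example, $A = M_n(K)$ with $n \geq 2$ is simple and has zero divisors, so it has no homomorphism into a division ring. It is covered by the corollary but not by \cite[Theorem 6.3]{K1}.

\begin{thebibliography}{99}

\bibitem{Ca} H.~Cartan, Th\'eorie de Galois pour les corps non commutatifs, \textit{Ann.\ Sci.\ \'Ecole Norm.\ Sup.} \textbf{64} (1947), 59--77.

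\bibitem{CG} J.~Cuadra and J.~G\'omez-Torrecillas, Galois corings and a Jacobson-Bourbaki type correspondence, \textit{J.\ Algebra} \textbf{308} (2007), 178--198. arXiv:math/0506291.

\bibitem{H} G.~Hochschild, Double vector spaces over division rings, \textit{Amer.\ J.\ Math.} \textbf{71} (1949), 443--460.

\bibitem{J1} N.~Jacobson, A note on division rings, \textit{Amer.\ J.\ Math.} \textbf{69} (1947), 27--36.

\bibitem{J2} N.~Jacobson, \textit{Lectures in Abstract Algebra III: Theory of Fields and Galois Theory}, Van Nostrand, Princeton, 1964.

\bibitem{K1} L.~Kadison, Depth three towers and Jacobson-Bourbaki correspondence, preprint (2007). arXiv:0706.1215.

\bibitem{K2} L.~Kadison, Finite depth and Jacobson-Bourbaki correspondence, \textit{J.\ Pure Appl.\ Algebra} \textbf{212} (2008), 1822--1839. arXiv:0707.3756.

\bibitem{KS} L.~Kadison and K.~Szlach\'anyi, Bialgebroid actions on depth two extensions and duality, \textit{Adv.\ Math.} \textbf{179} (2003), 75--121.

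\bibitem{Sw} M.~E.~Sweedler, The predual theorem to the Jacobson-Bourbaki theorem, \textit{Trans.\ Amer.\ Math.\ Soc.} \textbf{213} (1975), 391--406.

\end{thebibliography}

\end{document}
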